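\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\title{The Expanding Approvals Rule:\\
A Short Proof of Proportional Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aziz and Lee showed that their Expanding Approvals Rule (EAR) satisfies
generalised proportionality for solid coalitions under weak preferences and
the Droop quota. We give a direct proof in a few lines. It names the
representatives that the axiom asks for: unless all candidates of a coalition
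are elected, they are the first winners that the coalition helps to pay for.
The proof covers every admissible quota, every tie-breaking order and every
method of reweighting. We also show that the default quota proposed for EAR
is slightly too large for the most demanding reading of the Droop axiom, and
give a quota that suffices.
\end{abstract}

\section{Introduction}

\begin{quote}
When going beyond simplistic models such as party-list or district-based
elections, it is surprisingly challenging to capture proportionality
formally---\citet{BP23}.
\end{quote}

Suppose that $n$ voters rank a set of candidates, possibly with ties, and that
$k$ seats are to be filled. The classical test of proportional representation
(PR) in such an election is \emph{proportionality for solid coalitions} (PSC),
due to \citet{Dum84}. It promises $\ell$ seats to any group that holds $\ell$
quotas of votes and agrees on a large enough set of top candidates. The smaller
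the quota, the stronger the promise. The usual choices are the Hare quota $n/k$
and the Droop quota, which lies just above $n/(k+1)$.

\citet{AL17} extended PSC to rankings with ties and introduced the
\emph{Expanding Approvals Rule} (EAR). Their main theorem is that EAR satisfies
the extended axiom, \emph{generalised PSC}, for the Droop quota. They assume a
violation, show that the rule reaches the stage at which the coalition approves
all of its candidates, and then count the winners chosen before and from that
stage.

Later work has strengthened the guarantee for the Hare quota. \citet{AL21}
obtained \emph{Inclusion PSC} in participatory budgeting. \citet{BP23} obtained
\emph{rank-PJR+} by adapting the price systems of \citet{PS20} to rankings.
\citet{BRT26} gave a direct budget argument for a version of EAR with additive
utilities. For the Droop quota, \citet{DP24} showed that a version of the
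single transferable vote also satisfies generalised PSC, and \citet{CE25}
studied the corresponding axioms for approval ballots.

\paragraph{Contributions}
We prove the theorem of Aziz and Lee from one observation: a coalition that
starts with $\ell$ quotas still holds a full quota until it has paid for $\ell$
winners. While it holds that quota, the rule can neither stop nor expand the
approvals beyond the coalition's candidates. The proof
(Proposition~\ref{prop:main}) uses no earlier result. Tracking what a coalition
has spent is a standard idea, and Section~\ref{sec:other} explains what we take
from earlier proofs and which of their steps disappear.

We also make the role of the quota precise. The Droop axiom can be read in
several ways. Corollaries~\ref{cor:droop} and~\ref{cor:strict} cover these
readings, and Example~\ref{ex:default} shows that the strongest one cannot be
claimed for the default quota of \citet{AL17}.

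\section{Model and Axioms}

We use the model and the axiom of \citet{AL17}.

\subsection{Model}

There is a set $N$ of $n\ge1$ voters and a set $C$ of $m$ candidates. Voter $i$
has a weak order $\succsim_i$ on $C$, with strict part $\succ_i$. A committee is
a set $W\subseteq C$ of a given size $k$, where $1\le k\le m$.

For $1\le j\le m$, let $c^{(i,j)}$ be the $j$-th candidate of voter $i$ once her
ties have been broken in any way. She \emph{$j$-approves} a candidate $c$ if
$c\succsim_i c^{(i,j)}$. Equivalently, she strictly prefers fewer than $j$
candidates to $c$. Thus a $j$-approved candidate is also $r$-approved for every
$r\ge j$, and every candidate is $m$-approved.

\subsection{PR under Weak Preferences}

\begin{definition}[Generalised solid coalition]
Let $N'\subseteq N$ and $\emptyset\ne C'\subseteq C$. We call $N'$ a
\emph{generalised solid coalition} for $C'$ if $c'\succsim_i c$ whenever
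$i\in N'$, $c'\in C'$ and $c\in C\setminus C'$.
\end{definition}

A member of $N'$ can strictly prefer to $c'\in C'$ only the other $|C'|-1$
candidates in $C'$. Hence \emph{every member of $N'$ $|C'|$-approves every
candidate in $C'$.}

\begin{definition}[Generalised $q$-PSC]\label{def:psc}
Let $q>0$. A committee $W$ satisfies \emph{generalised $q$-PSC} if the following
holds for each integer $\ell\ge1$ and each generalised solid coalition $N'$ for
a set $C'$ with $|N'|\ge\ell q$. There is a set $C''\subseteq W$ of at least
$\min\{\ell,|C'|\}$ candidates, each of which is $|C'|$-approved by some member
of $N'$.
\end{definition}

\emph{Generalised Hare-PSC} is the case $q=n/k$. \emph{Generalised Droop-PSC} is
the case of the Droop quota $q_D$, which \citet{AL17} take to be
$n/(k+1)+\varepsilon$ for a small $\varepsilon>0$. They also mention the
traditional value $\lfloor n/(k+1)\rfloor+1$. Recent papers often use the
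condition $|N'|>\ell n/(k+1)$ instead \citep[see, e.g.,][]{DP24,CE25}. This
amounts to imposing the axiom for all $\varepsilon>0$ at once, and we call it
\emph{strict generalised Droop-PSC}.

\section{Expanding Approvals Rule (EAR)}

EAR gives each voter one unit of weight and charges a quota $q$ for each seat.
The \emph{$j$-support} of a candidate is the current total weight of the voters
who $j$-approve it. We call $q$ \emph{admissible} if $n/(k+1)<q\le n/k$, and
write $q$-EAR for Algorithm~\ref{alg:ear} with this quota.

\begin{algorithm}[h]
\caption{$q$-EAR \citep{AL17}}\label{alg:ear}
\begin{algorithmic}[1]
\REQUIRE $(N,C,\succsim,k)$ and an admissible quota $q$
\ENSURE a committee $W$
\STATE $W\gets\emptyset$; $j\gets1$; $w_i\gets1$ for all $i\in N$
\WHILE{$|W|<k$}
  \WHILE{no candidate in $C\setminus W$ has $j$-support at least $q$}
    \STATE $j\gets j+1$
  \ENDWHILE
  \STATE \label{line:select} Add to $W$ a candidate in $C\setminus W$ with
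  $j$-support at least $q$.
  \STATE \label{line:pay} Take a total weight of exactly $q$ from the voters
  who $j$-approve this candidate, so that no weight increases or becomes
  negative.
\ENDWHILE
\RETURN $W$
\end{algorithmic}
\end{algorithm}

The rule does fill all $k$ seats. After $t<k$ selections the total weight is
$n-tq\ge q$, and this is the $m$-support of each of the $m-t>0$ remaining
candidates.

We allow any choices in lines~\ref{line:select} and~\ref{line:pay}. The defaults
of \citet{AL17} are to charge the approving voters in proportion to their
weights, to give priority to the candidate with the most first places (then
second places, and so on), and to use the quota
\[
\bar q=\frac{n}{k+1}+\frac1{m+1}
\left(\Big\lfloor\frac n{k+1}\Big\rfloor+1-\frac n{k+1}\right).
\]
Statements about $\bar q$ refer to instances in which it is admissible, as the
rule requires.

\begin{example}[Illustration of EAR]\label{ex:run}
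Let $k=3$ and $q=4/3$, and let five voters have the rankings
\begin{align*}
1,2,3,4:&\quad a,\ b,\ c,\ d\\
5:&\quad d,\ a,\ b,\ c.
\end{align*}
Voters $1$--$4$ pay for $a$ at $j=1$, for $b$ at $j=2$ and for $c$ at $j=3$.
Just before these payments their total weight is $4$, $8/3$ and $4/3$,
respectively. The outcome is $\{a,b,c\}$.
\end{example}

\section{Proportional Representation under EAR}

\subsection{Generalised PSC}

\begin{proposition}\label{prop:main}
For weak orders and every admissible quota $q$, every outcome of $q$-EAR
satisfies generalised $q$-PSC.
\end{proposition}

\begin{proof}
Let $W$ be an outcome, let $N'$ be a generalised solid coalition for $C'$ with
$|N'|\ge\ell q$, and put $r=|C'|$. If $C'\subseteq W$, take $C''=C'$. Otherwise
fix $c\in C'\setminus W$, and recall that all of $N'$ $r$-approves $c$.

Say that $N'$ \emph{pays} for a winner if the weight of $N'$ drops when that
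winner is selected. Each payment is at most $q$. So until $N'$ has paid $\ell$
times, its weight is at least $\ell q-(\ell-1)q=q$, and during this time
\begin{itemize}
\item[(i)] the rule cannot stop, since $k$ selections leave a total weight of
$n-kq<q$;
\item[(ii)] $j$ cannot move from $r$ to $r+1$, since $c$ has $r$-support at
least $q$.
\end{itemize}
By (i), $N'$ pays for at least $\ell$ winners. Let $C''$ consist of the first
$\ell$ of them. By (ii), each is selected with $j\le r$, and so is $r$-approved
by any member of $N'$ who lost weight on it.
\end{proof}

\begin{remark}\label{rem:plus}
The second paragraph of the proof needs only that the members of $N'$ all
$r$-approve one unelected candidate, for some $r$. It therefore shows that any
such group with $|N'|\ge\ell q$ has $\ell$ winners that are each $r$-approved by
one of its members. For $q=n/k$ this is the axiom rank-PJR+ of \citet{BP23}.
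\end{remark}

\subsection{The Droop Quota}

The main theorem of \citet{AL17} now follows.

\begin{corollary}\label{cor:droop}
For weak orders, $q$-EAR satisfies generalised Hare-PSC, and it satisfies
generalised Droop-PSC whenever $q\le q_D$. In particular, this covers EAR run
with $q=q_D$. It also covers EAR with the default quota for every
$q_D\ge\bar q$, including $q_D=\lfloor n/(k+1)\rfloor+1$.
\end{corollary}

\begin{proof}
If $q\le q'$, then $|N'|\ge\ell q'$ implies $|N'|\ge\ell q$, so
Proposition~\ref{prop:main} applies.
\end{proof}

A single explicit quota serves for all $\varepsilon>0$.

\begin{corollary}\label{cor:strict}
Let $q^*=(n+1/k)/(k+1)$. This quota is admissible, and for every admissible
$q\le q^*$, $q$-EAR satisfies strict generalised Droop-PSC.
\end{corollary}

\begin{proof}
We have $n/(k+1)<q^*\le(n+n/k)/(k+1)=n/k$. Suppose that $|N'|>\ell n/(k+1)$.
Then $\ell\le k$, and integrality gives
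$(k+1)|N'|\ge\ell n+1\ge\ell(n+1/k)$. Thus $|N'|\ge\ell q^*\ge\ell q$, and
Proposition~\ref{prop:main} applies.
\end{proof}

Since $\bar q\le n/(k+1)+1/(m+1)$, Corollary~\ref{cor:strict} includes the
default quota when $m+1\ge k(k+1)$. It does not extend to the default quota in
general.

\begin{example}[The default quota violates strict generalised
Droop-PSC]\label{ex:default}
Take the election of Example~\ref{ex:run}, where $q^*=4/3$ and
$\bar q=\frac54+\frac15\cdot\frac34=\frac75$. Run EAR with its defaults. Voters
$1$--$4$ pay for $a$ at $j=1$ and for $b$ at $j=2$, and are left with weight
$6/5$. At $j=3$, candidates $c$ and $d$ have support $6/5$ and $1$, both below
$\bar q$. At $j=4$ both have support $11/5$, and $d$ takes the last seat because
it has a first place and $c$ has none. The outcome is $\{a,b,d\}$. However,
voters $1$--$4$ are a solid coalition for $\{a,b,c\}$, and
$4\ge3(5/4+\varepsilon)$ for all $\varepsilon\le1/12$.
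\end{example}

The proof in the arXiv version of \citet{AL17} uses the implication
$|N'|\ge\ell q_D\Rightarrow|N'|\ge\ell\bar q$, which fails in this example for
such $\varepsilon$. Proposition~\ref{prop:main} gives their conclusion whenever
the implication holds.

\section{Other Proofs}\label{sec:other}

The ingredients of our proof are old. The inequality $n-kq<q$ is the original
reason for the Droop quota \citep{Dro81}. That a coalition with an unspent quota
could still elect one of its candidates is used by \citet{AL17}, and by
\citet{PS20} for approval ballots. The difference lies in what is counted.

\subsection{The Original Proof}

\citet{AL17} assume a violation and single out the first value $j^*$ at which
the coalition approves all of $C'$. They first compare two weight estimates to
show that $j^*$ is reached. They then introduce the number $m^*$ of acceptable
candidates elected earlier, bound the remaining weight and the remaining part of
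$C'$ in terms of $m^*$, and argue that $\ell-m^*$ further acceptable candidates
are elected.

We count the payments of the coalition instead. It then does not matter whether
$j^*$ is reached, or which winners come before it. One weight estimate replaces
both halves of their argument.

\subsection{Price Systems}

\citet{BP23} show that the outcomes of EAR admit a ranked price system, deduce
rank-PJR+, and obtain generalised PSC as a consequence of that axiom. They work
with the Hare quota. Our proof needs neither intermediate notion, and by
Remark~\ref{rem:plus} it still yields rank-PJR+. The insight that one unelected
candidate is enough as a witness comes from their work and from Inclusion PSC
\citep{AL21}.

\subsection{Direct Budget Arguments}

The closest argument we know is the direct one for the Hare quota, as in
\citet[Theorem~6]{BRT26}. It assumes that a group has too few representatives,
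bounds its spending up to the moment when the approvals expand past its
candidates, and finds that the group could have afforded one more. This is
already short. To apply it to Algorithm~\ref{alg:ear} with a smaller quota, one
must also deal with runs that fill the committee before that moment, since
weight is then left over. One can treat these runs separately, or first show
that the seat limit is redundant.

Our saving over this argument is modest. We need no such moment and no
hypothetical violation. The number of payments bounds the spending directly, and
the same bound handles both stopping and expansion.

\section{Conclusions}

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
Proof & Quota & Route\\
\midrule
\citet{AL17} & Droop & contradiction; reach $j^*$, then count in two phases\\
\citet{BP23} & Hare & price system, then rank-PJR+, then PSC\\
\citet{BRT26} & Hare & contradiction at the moment of expansion\\
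Proposition~\ref{prop:main} & any admissible & take the first $\ell$ winners paid for\\
\bottomrule
\end{tabular}
\caption{Proofs of proportionality for EAR. The third row concerns additive
utilities.}\label{tab:proofs}
\end{table}

Under EAR, a solid coalition with $\ell$ quotas either has all of its candidates
elected or is represented by the first $\ell$ winners that it pays for. This
gives generalised PSC for whichever admissible quota the rule uses.
Table~\ref{tab:proofs} compares the argument with earlier ones. Where the strict
form of the Droop guarantee is wanted, EAR can be run with the quota
$(n+1/k)/(k+1)$.

\begin{thebibliography}{9}

\bibitem[Aziz and Lee(2017)]{AL17}
H.~Aziz and B.~E. Lee.
The expanding approvals rule: Improving proportional representation and
monotonicity. arXiv:1708.07580, 2017. Journal version in \emph{Social Choice and
Welfare} 54, 2020. Our comparisons refer to the arXiv version.

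\bibitem[Aziz and Lee(2021)]{AL21}
H.~Aziz and B.~E. Lee.
Proportionally representative participatory budgeting with ordinal preferences.
In \emph{Proceedings of AAAI}, 2021. arXiv:1911.00864.

\bibitem[Baharav et~al.(2026)]{BRT26}
C.~Baharav, J.~de Raaij, and A.~Totschnig.
The complexity of justified representation with additive utilities.
arXiv:2609.02030, 2026.

\bibitem[Brill and Peters(2023)]{BP23}
M.~Brill and J.~Peters.
Robust and verifiable proportionality axioms for multiwinner voting.
In \emph{Proceedings of ACM EC}, 2023. arXiv:2302.01989.

\bibitem[Casey and Elkind(2025)]{CE25}
M.~M. Casey and E.~Elkind.
Justified representation: From Hare to Droop. arXiv:2508.00811, 2025.

\bibitem[Delemazure and Peters(2024)]{DP24}
T.~Delemazure and D.~Peters.
Generalizing instant runoff voting to allow indifferences.
arXiv:2404.11407, 2024.

\bibitem[Droop(1881)]{Dro81}
H.~R. Droop.
On methods of electing representatives.
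\emph{Journal of the Statistical Society of London} 44, 1881.

\bibitem[Dummett(1984)]{Dum84}
M.~Dummett.
\emph{Voting Procedures}. Oxford University Press, 1984.

\bibitem[Peters and Skowron(2020)]{PS20}
D.~Peters and P.~Skowron.
Proportionality and the limits of welfarism.
In \emph{Proceedings of ACM EC}, 2020.

\end{thebibliography}
\end{document}
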